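\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\F}{\mathbb F}
\newcommand{\Falg}{\mathbb F_q^{\rm alg}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newenvironment{proof}{\par\noindent{\em Proof.} }{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainconjecture}[maintheorem]{Conjecture}

\title{On finite extensions of regular fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
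All regular fields, and in particular all quasi-minimal fields, are conjectured to be algebraically closed. Gogacz and Krupi\'nski confirmed this for generically stable fields. We work without that assumption. We prove that a regular field of positive characteristic either is algebraically closed, or defines, uniformly in each arity and in the language of rings, all finite relations on the algebraic closure of its prime field. Thus, in positive characteristic the conjecture holds for fields with NIP, more generally with NTP$_2$, and also for decidable fields. In arbitrary characteristic, we prove it for bounded regular fields and for quasi-minimal fields with only countably many finite extensions. The full conjecture is left open.
\end{abstract}
\footnotetext{2020 MSC: Primary 03C60, Secondary 12L12, 12L05, 03C45}
\footnotetext{Key words and phrases: regular field, quasi-minimal field, power class, NTP$_2$, bounded field}

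\section{Introduction}

An infinite structure is called minimal if each of its definable subsets is finite or has finite complement. An uncountable structure in a countable language is called quasi-minimal if the same holds with ``countable'' in place of ``finite''. Regular fields, introduced by Pillay and Tanovi\'c \cite{PT}, include the monster models of minimal and of quasi-minimal fields (the definition is given in Section~\ref{s:def}). Podewski conjectured that minimal fields are algebraically closed, and Wagner \cite{W} proved this in positive characteristic. Gogacz and Krupi\'nski \cite{GK} proposed a more general statement.

\begin{mainconjecture}\label{conj}
All regular fields are algebraically closed.
\end{mainconjecture}

By a result of Haykazyan \cite{H}, this conjecture is equivalent to its special case concerning quasi-minimal fields. Using arguments from \cite{HLS} and \cite{KTW}, Gogacz and Krupi\'nski obtained it for generically stable regular fields. This covers regular fields with NSOP and quasi-minimal fields of cardinality above $\aleph_1$. They asked what happens under NIP. As a step in this direction, they showed that if a regular field with generic type $p$ has an extension $L$ of degree $n>1$, then the $L^*$-orbit of $p^{(n)}$ is unbounded.

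Our first result answers their question in positive characteristic, under assumptions much weaker than NIP. We write $\Falg$ for the algebraic closure of the field with $q$ elements.

\begin{maintheorem}\label{thm:pos}
Let $K$ be a regular field of characteristic $q>0$ which is not algebraically closed. Then $\Falg\subseteq K$, and for each $r\geq 1$ there is a formula $\rho_r(x_1,\dots,x_r,\bar y)$ in the language of rings such that every finite subset of $(\Falg)^r$ equals $\rho_r(K^r,\bar b)$ for some $\bar b$.

Consequently, a regular or quasi-minimal field of positive characteristic is algebraically closed as soon as its theory in the language of rings satisfies one of the following conditions:
\begin{itemize}
\item[(i)] it has NTP$_2$ (for example, it has NIP);
\item[(ii)] it is $r$-dependent for some $r$;
\item[(iii)] it eliminates the quantifier $\exists^\infty$;
\item[(iv)] it is decidable.
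\end{itemize}
\end{maintheorem}

The second result holds in all characteristics. A field is called bounded if it has finitely many separable extensions of each degree. Extensions are always counted inside a fixed algebraic closure.

\begin{maintheorem}\label{thm:all}
Let $L$ be a finite extension of a regular field, and let $m\geq 1$. If $(L^*)^m$ has finite index in $L^*$, then $(L^*)^m=L^*$. Moreover:
\begin{itemize}
\item[(i)] every bounded regular field is algebraically closed;
\item[(ii)] every quasi-minimal field with only countably many finite extensions is algebraically closed.
\end{itemize}
\end{maintheorem}

Apart from \cite{GK}, the closest earlier work is the recent paper of Conant, Freitag, Terry and Ye \cite{CFTY}. Using power classes, they proved Podewski's conjecture for bounded fields, and Theorem~\ref{thm:all} extends this result. They also proved that infinite stable fields of positive characteristic are separably closed. From that proof we borrow the following idea. A suitable power of the Frobenius map fixes all cosets of $(L^*)^\ell$. So, if a definable function separates the elements of some set by means of these cosets, then the fixed fields of the iterates of this map have uniformly definable traces on that set.

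For a stable field, the separating function comes from the generic type of $L$, which is available because $L$ is again stable. Regularity is not known to pass to finite extensions, and this is the main difficulty of Conjecture~\ref{conj}. Our main step, carried out in Section~\ref{s:classes}, is to obtain a separating function from the generic type of $K$ alone. We show that in the absence of such a function, each non-zero $K$-subspace of $L$ would be spanned by its intersection with exactly one coset of $(L^*)^\ell$. On the other hand, every coset spans $L$. Theorem~\ref{thm:all} follows quickly from this.

Theorem~\ref{thm:pos} is proved in Section~\ref{s:pos}. There the failure of generic stability lets us replace traces by definable sets. In Section~\ref{s:more}, we treat large fields and some fields of characteristic zero with NTP$_2$. We also sharpen the result of \cite{GK} on the orbit of $p^{(n)}$ by showing that its stabilizer in $L^*$ is exactly $K^*$. We do not settle Conjecture~\ref{conj} in general, nor its NIP case in characteristic zero.

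\section{Definitions and basic facts}\label{s:def}

Fields may carry additional structure, and ``definable'' means ``definable with parameters''. As in \cite{GK}, a regular field $K$ is taken to be the whole monster model. We choose monster models so that their reducts are again monster models. The letters $A,B$ denote small subsets of $K$.

\begin{definition}
The field $K$ is regular if there is a non-algebraic type $p\in S_1(K)$, invariant over some $A$, such that for all $B\supseteq A$ and $a\in K$, either $a\models p|B$ or $p|B\vdash p|Ba$.
\end{definition}

The definable sets belonging to $p$ are called generic, and the realizations of $p|A$ are called generic over $A$. By $\cl(A)$ we denote the union of all non-generic, $A$-definable subsets of $K$. A Morley sequence over $A$ is a sequence in which each term is generic over $A$ together with the preceding terms. The global type $p^{(n)}$ is the one whose restriction to each $A$ is the type of a Morley sequence of length $n$ over $A$.

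The following fact comes from \cite[Section 3]{PT}; see also \cite{GK}. Its last item may be taken as the definition of generic stability for regular fields.

\begin{fact}\label{f:PT}
(i) A non-algebraic, $\emptyset$-invariant type $p\in S_1(K)$ witnesses regularity if and only if the associated operator $\cl$ is a closure operator.\\
(ii) If $p$ witnesses regularity, then a definable set is generic if and only if two of its additive translates cover $K$. The type $p$ is unique, definable over $\emptyset$ and invariant under definable bijections.\\
(iii) A regular field is generically stable if and only if $p^{(2)}(x,y)=p^{(2)}(y,x)$.
\end{fact}

We will use three consequences without further mention. An element generic over $A$ remains generic when finitely many elements of $\cl(A)$ are added to $A$. If $t$ is generic over $A$ and $f$ is a non-constant rational function with coefficients in $A$, then $f(t)$ is generic over $A$, since $t$ is algebraic over $A\cup\{f(t)\}$. Finally, a proper definable subgroup of $(K,+)$ is non-generic, since it is disjoint from one of its translates. The phrase ``for generic $t$'' means that $t$ is generic over all parameters under consideration.

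\begin{fact}[\cite{GK}]\label{f:GK}
(i) A monster model of the theory of a quasi-minimal field $K_0$ is regular. A formula over $K_0$ belongs to $p$ if and only if it defines a co-countable subset of $K_0$.\\
(ii) In a regular field, the maps $x\mapsto x^m$ for $m\geq1$ are surjective. In characteristic $q>0$, so is $x\mapsto x^q-x$.\\
(iii) Generically stable regular fields are algebraically closed.
\end{fact}

\begin{lemma}\label{l:reduct}
The reduct of a regular field to the language of rings is regular.
\end{lemma}

\begin{proof}
By Fact~\ref{f:PT}(ii), the restriction of $p$ to this language is definable over $\emptyset$ in the reduct. Let $\cl_0$ be the associated operator. By Fact~\ref{f:PT}(i), it suffices to show that $a\in\cl_0(A)$ and $b\in\cl_0(Aa)$ imply $b\in\cl_0(A)$. Choose non-generic ring formulas $\varphi(x)$ and $\psi(y,a)$ witnessing the two assumptions. Let $Y$ be the union of those sets $\psi(K,a')$, with $a'\in\varphi(K)$, which are non-generic. Then $b\in Y$, and $Y$ is $A$-definable in the reduct. Since $Y\subseteq\cl(A)$, it is non-generic.
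\end{proof}

The next lemma is the usual Galois-theoretic reduction, going back to Macintyre \cite{M}.

\begin{lemma}\label{l:galois}
A regular field $K$ is perfect, contains all roots of unity, and has no proper cyclic extension. If it is not algebraically closed, then there are a finite extension $L$ of $K$ and a prime $\ell$ different from the characteristic such that $(L^*)^\ell\neq L^*$.
\end{lemma}

\begin{proof}
By Fact~\ref{f:GK}(ii), $K$ is perfect and has no proper Kummer or Artin--Schreier extensions. Suppose that $\zeta\notin K$ is a root of unity of least possible order $m$. The abelian extension $K(\zeta)/K$ has a cyclic subextension of prime degree less than $m$. By the choice of $m$, this is a Kummer or an Artin--Schreier extension, a contradiction. So $K$ contains all roots of unity, and therefore has no proper cyclic extension.

Now let $E/K$ be a proper, finite Galois extension. Its Galois group is not solvable, so its order has a prime divisor $\ell$ different from the characteristic. Let $L$ be the fixed field of a subgroup of order $\ell$. Then $E/L$ is a Kummer extension of degree $\ell$, so $(L^*)^\ell\neq L^*$.
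\end{proof}

\begin{lemma}\label{l:asym}
Suppose that $K$ is regular but not generically stable. Then there is $A$ such that for every $B\supseteq A$:\\
(i) if $(a,b)$ is a Morley sequence over $B$, then $a\in\cl(Bb)$;\\
(ii) $\cl(B)$ is contained in a non-generic definable set.
\end{lemma}

\begin{proof}
By Fact~\ref{f:PT}(iii), some formula $\varphi(x,y)$, over a set $A$, satisfies $\varphi(x,y)\wedge\neg\varphi(y,x)\in p^{(2)}(x,y)$. Let $(a,b)$ be a Morley sequence over $B$. If $c$ is generic over $Bb$, then $\neg\varphi(c,b)$ holds. So $\varphi(K,b)$ is non-generic. It contains $a$, which gives (i). For each $e\in\cl(B)$, the pair $(a+e,b)$ is also a Morley sequence over $B$. Hence $\cl(B)\subseteq\varphi(K,b)-a$, which gives (ii).
\end{proof}

Finally, we recall two notions appearing in Theorem~\ref{thm:pos}. A formula $\varphi(\bar y,\bar z)$ has TP$_2$ if there are tuples $\bar a_{ij}$, for $i,j<\omega$, such that the formulas $\varphi(\bar y,\bar a_{ij})$ with the same $i$ are pairwise inconsistent, while $\{\varphi(\bar y,\bar a_{i,\eta(i)}):i<\omega\}$ is consistent for every $\eta\colon\omega\to\omega$. A theory has NTP$_2$ if no formula has TP$_2$. All simple theories and all theories with NIP have NTP$_2$. A theory is $r$-dependent if there is no formula $\varphi(\bar x_1,\dots,\bar x_r,\bar y)$ whose instances cut out all subsets of some products $A_1\times\dots\times A_r$ with $|A_1|=\dots=|A_r|$ finite and arbitrarily large.

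\section{Power classes in finite extensions}\label{s:classes}

In this section, $K$ is a regular field, $L$ is a finite extension of $K$, and $\ell$ is a prime different from the characteristic. We interpret $L$ in $K$ by choosing a basis, and we put $H=(L^*)^\ell$. By Fact~\ref{f:GK}(ii), $K^*\subseteq H$. The cosets of $H$ will be called classes, and $[z]$ denotes the class of $z$. A function $\Psi\colon K\to L^*/H$ is definable if the relation $z\in\Psi(x)$ is definable. Functions which are undefined at finitely many points are extended arbitrarily.

\begin{proposition}\label{p:main}
If $H\neq L^*$, then there are a definable function $\Psi\colon K\to L^*/H$ and an element $a\in K$ such that $\Psi(t+a)\neq\Psi(t)$ for generic $t$.
\end{proposition}

\begin{proof}
Assume that for every definable $\Psi\colon K\to L^*/H$ and every $a\in K$ we have
\begin{equation}\label{e:add}
\Psi(t+a)=\Psi(t)\quad\mbox{for generic }t.
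\end{equation}
We will show that $H=L^*$.

Let $\SL_2(K)$ act by fractional linear transformations. Let $N$ be the set of those $g\in\SL_2(K)$ for which every definable $\Psi$ satisfies $\Psi(gt)=\Psi(t)$ for generic $t$. Since these transformations preserve genericity, $N$ is a subgroup. It is normal, because for $g\in N$ and $h\in\SL_2(K)$,
$$
\Psi(hgh^{-1}t)=(\Psi\circ h)(gh^{-1}t)=(\Psi\circ h)(h^{-1}t)=\Psi(t).
$$
By (\ref{e:add}), $N$ contains the upper unitriangular matrices, so $N=\SL_2(K)$. Every element of $K^*$ is a square, so the diagonal matrices give, for every definable $\Psi$ and every $a\in K^*$,
\begin{equation}\label{e:mult}
\Psi(at)=\Psi(t)\quad\mbox{for generic }t.
\end{equation}

By a subspace we mean a $K$-linear subspace of $L$. We say that a class $C$ {\em spans} a subspace $V$ if $V$ has a basis contained in $C$. We are going to prove the following statement for all $d$ with $1\leq d\leq[L:K]$.
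\begin{itemize}
\item[$(S_d)$] Each subspace $V$ of dimension $d$ is spanned by exactly one class.
\end{itemize}
Once $(S_d)$ is known, we denote this class by $\Phi(V)$. The statement $(S_1)$ holds because $K^*\subseteq H$.\\[2mm]
{\bf Claim 1.} A subspace of dimension $2$ is spanned by at most one class.\\[2mm]
Let $x,y\in C$ form a basis of $V$. Write $y=x\beta^\ell$ with $\beta\in L^*$, and let $t$ be generic. The $\ell$-th roots of unity belong to $K$. For each such root $\zeta$, applying (\ref{e:mult}) to the function $u\mapsto[u-\beta]$, we get
$$
[t-\zeta\beta]=[\zeta^{-1}t-\beta]=[t-\beta].
$$
Therefore,
$$
[t^\ell x-y]=[x]\prod_{\zeta^\ell=1}[t-\zeta\beta]=[x]\,[t-\beta]^\ell=C.
$$
Since $t^\ell$ is generic, the formula ``$ux-y\in C$'' belongs to $p(u)$.

If $x',y'\in C'$ is another basis of $V$, then likewise $ux'-y'\in C'$ for generic $u$. But $ux'-y'$ is a $K^*$-multiple of $vx-y$, where $v$ is the image of $u$ under the fractional linear transformation given by the change of basis. As $v$ is generic too, $C'=C$. This proves Claim 1.\\[2mm]
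Let $V$ be a subspace of dimension at least $2$. A {\em pencil} in $V$ is a family of hyperplanes $V_u=\ker(\lambda+u\mu)$, for $u\in K$, where $\lambda,\mu\colon V\to K$ are linearly independent linear forms.\\[2mm]
{\bf Claim 2.} Let $\dim V=d\geq2$, and assume $(S_{d-1})$. For every pencil in $V$ and for generic $t$, the class $\Phi(V_t)$ spans $V$.\\[2mm]
The function $u\mapsto\Phi(V_u)$ is definable, since $z\in\Phi(V_u)$ says that $V_u$ has a basis contained in $zH$. So $\Phi(V_t)=\Phi(V_{t+1})$ by (\ref{e:add}). This class spans two distinct hyperplanes of $V$, and hence it spans their sum, which is $V$. This proves Claim 2.\\[2mm]
The two claims yield $(S_2)$. Let $d\geq3$, assume $(S_e)$ for all $e<d$, and let $\dim V=d$. By Claim 2, some class spans $V$. Suppose that both $C$ and $C'$ do. Removing one vector from a basis contained in $C$, in two different ways, we obtain distinct hyperplanes $W_1,W_2$ of $V$ spanned by $C$. Similarly, we obtain distinct hyperplanes $W_3,W_4$ spanned by $C'$.

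Choose linear forms $\lambda,\mu$ on $V$ such that:
\begin{itemize}
\item their restrictions to each $W_i$ are linearly independent;
\item $\lambda$ does not vanish identically on $W_1\cap W_2$, nor on $W_3\cap W_4$.
\end{itemize}
Since $d\geq3$, these are finitely many non-empty Zariski open conditions, so they can be satisfied over the infinite field $K$. Let $t$ be generic, and put $V_t=\ker(\lambda+t\mu)$.

The subspace $V_t\cap W_i$ is a generic member of a pencil in $W_i$. By Claim 2 and $(S_{d-2})$, the class $\Phi(V_t\cap W_i)$ spans $W_i$. By $(S_{d-1})$, it equals $\Phi(W_i)$. In particular, $C$ spans both $V_t\cap W_1$ and $V_t\cap W_2$.

These two hyperplanes of $V_t$ are distinct. Otherwise, comparing dimensions, both would equal $W_1\cap W_2$. However, $\lambda+u\mu$ vanishes on $W_1\cap W_2$ for at most one value of $u$, and $t$ is generic. It follows that $C$ spans $V_t$. The same argument with $W_3,W_4$ shows that $C'$ spans $V_t$. So $C=C'$ by $(S_{d-1})$, and $(S_d)$ is proved.

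In particular, exactly one class spans $L$. It remains to see that every class does. Let $\alpha\in L$, and choose distinct $c_0,\dots,c_\ell\in K\setminus\{-\alpha\}$. By the invertibility of the Vandermonde matrix, the coefficients of the polynomial $(X+\alpha)^\ell$ are $K$-linear combinations of the elements $(c_i+\alpha)^\ell\in H$. One of these coefficients is $\ell\alpha$, and $\ell\neq0$ in $K$. So $H$ spans $L$, and then so does each coset of $H$. We conclude that $H=L^*$.
\end{proof}

\begin{corollary}\label{c:sep}
If $H\neq L^*$, then for every $B$ there is a definable function $f\colon K\to L^*/H$ which is injective on $\cl(B)$.
\end{corollary}

\begin{proof}
Take $\Psi$ from Proposition~\ref{p:main}, and enlarge $B$ so that $L$ and $\Psi$ are defined over it. Put
$$
S=\{a\in K:\Psi(t+a)=\Psi(t)\mbox{ for $t$ generic over }Ba\}.
$$
Since $p$ is definable over $\emptyset$ and translation invariant, $S$ is a $B$-definable subgroup of $(K,+)$. It is proper by the choice of $\Psi$, so it is non-generic.

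Let $(s,t)$ be a Morley sequence over $B$, and define $f(c)=\Psi(t+cs)$. Take distinct $c,c'\in\cl(B)$. Then $(s,t)$ is a Morley sequence over $Bcc'$. So $a=(c'-c)s$ is generic over $B$, and hence $a\notin S$. Moreover, $u=t+cs$ is generic over $Bcc's$, and hence over $Ba$. Thus $f(c')=\Psi(u+a)\neq\Psi(u)=f(c)$.
\end{proof}

\noindent
{\em Proof of Theorem~\ref{thm:all}.} Corollary~\ref{c:sep}, applied to an infinite set $B$, shows that $(L^*)^\ell$ either equals $L^*$ or has infinite index, for each prime $\ell$ different from the characteristic. If $\ell$ is the characteristic, then $(L^*)^\ell=L^*$, since $L$ is perfect. So, if $(L^*)^m$ has finite index, then $(L^*)^\ell=L^*$ for all primes $\ell$ dividing $m$, and therefore $(L^*)^m=L^*$.

(i) Suppose that $K$ is not algebraically closed, and take $L$ and $\ell$ from Lemma~\ref{l:galois}. Then $L^*/(L^*)^\ell$ is infinite. By Kummer theory, $L$ has infinitely many extensions of degree $\ell$, so $K$ is not bounded.

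(ii) Let $K_0$ be a quasi-minimal field which is not algebraically closed, and let $K\succ K_0$ be a monster model. By Lemma~\ref{l:galois} and elementarity, $K_0$ contains all roots of unity and has a finite extension $L_0$ with $(L_0^*)^\ell\neq L_0^*$, for a prime $\ell$ different from the characteristic. Apply Proposition~\ref{p:main} to $L=L_0\otimes_{K_0}K$. As $p$ is definable over $\emptyset$, the conclusion is a first order condition on $a$ and on the parameters of $\Psi$. So all of them can be chosen in $K_0$.

We obtain a definable function $\Psi\colon K_0\to L_0^*/(L_0^*)^\ell$ such that $\Psi(x+a)\neq\Psi(x)$ for co-countably many $x$. If a fiber $Z$ of $\Psi$ were co-countable, then so would be $Z\cap(Z-a)$, which is impossible. Hence all fibers are countable, and $L_0^*/(L_0^*)^\ell$ is uncountable. By Kummer theory, $K_0$ has uncountably many finite extensions. \hfill$\square$

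\section{Regular fields of positive characteristic}\label{s:pos}

In this section, $K$ is a regular field of characteristic $q>0$ which is not algebraically closed. By Lemma~\ref{l:reduct}, we may assume that its language is the language of rings. By Lemma~\ref{l:galois}, $\Falg\subseteq K$, and we can fix a finite extension $L$ and a prime $\ell\neq q$ such that $H=(L^*)^\ell$ is a proper subgroup of $L^*$. Put $Q=q^{\ell-1}$, so that $Q\equiv1\pmod\ell$.

\begin{proposition}\label{p:finite}
The finite fields $\F_{Q^m}$, for $m\geq1$, are uniformly definable in $K$.
\end{proposition}

\begin{proof}
By Fact~\ref{f:GK}(iii), $K$ is not generically stable. Since $\Falg\subseteq\cl(\emptyset)$, Lemma~\ref{l:asym}(ii) provides a non-generic definable set $X\supseteq\Falg$. Let $X$ be defined over $B$, so that $X\subseteq\cl(B)$. By Corollary~\ref{c:sep}, there is a definable function $f\colon K\to L^*/H$ which is injective on $\cl(B)$.

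Consider the structure $(L,K)$, that is, the pure field $L$ with a predicate for $K$. The relation $z\in f(x)$ is defined in it by a formula $\theta(x,z,\bar b)$, where $\theta$ has no parameters and $\bar b$ lists the parameters of $f$ together with the chosen basis of $L$ over $K$. Whenever $\theta(x,z,\bar b')$ defines a function from $K$ to $L^*/H$, denote this function by $f_{\bar b'}$.

Fix $m$, and let $\sigma(z)=z^{Q^m}$. Both $K$ and $L$ are perfect, so $\sigma$ is an automorphism of $(L,K)$. It fixes every class, since $Q^m\equiv1\pmod\ell$. Put $\bar b_m=\sigma^{-1}(\bar b)$. For every $c\in K$, we have
$$
f_{\bar b_m}(c)=\sigma\bigl(f_{\bar b_m}(c)\bigr)=f_{\bar b}(\sigma(c))=f(c^{Q^m}).
$$
If $c\in X$, then both $c$ and $c^{Q^m}$ belong to $\cl(B)$, where $f$ is injective. Hence
$$
\{c\in X:f_{\bar b_m}(c)=f(c)\}=\{c\in X:c^{Q^m}=c\}=\F_{Q^m}.
$$
On the left hand side, only the tuple $\bar b_m$ depends on $m$. Since $(L,K)$ is interpreted in $K$, we get a uniform definition in $K$.
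\end{proof}

To pass from subfields to arbitrary subsets, we use a standard consequence of Weil's bound for multiplicative character sums \cite[Theorem 5.41]{LN}. This way of coding sets goes back to Duret \cite{D}.

\begin{fact}\label{f:weil}
Let $N\equiv1\pmod\ell$ be a prime power which is sufficiently large in terms of $k$ and $\ell$, and let $a_1,\dots,a_k\in\F_N$ be distinct. For every $I\subseteq\{1,\dots,k\}$ there is $e\in\F_N\setminus\{a_1,\dots,a_k\}$ such that $e-a_i$ is an $\ell$-th power in $\F_N$ if and only if $i\in I$.
\end{fact}

\noindent
{\em Proof of Theorem~\ref{thm:pos}.} Let $S\subseteq\Falg$ be finite, say $S\subseteq\F_{Q^m}$. Apply Fact~\ref{f:weil} to the list of all elements of $\F_{Q^m}$. For a sufficiently large multiple $m'$ of $m$, we find $e\in\F_{Q^{m'}}$ with
$$
S=\{a\in\F_{Q^m}:(\exists z\in\F_{Q^{m'}})\ z^\ell=e-a\}.
$$
Together with Proposition~\ref{p:finite}, this gives the formula $\rho_1$.

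Now let $S\subseteq(\F_{Q^m})^r$. Choose $w_1,\dots,w_r\in\Falg$ linearly independent over $\F_{Q^m}$. The map $\bar a\mapsto\sum_ia_iw_i$ is injective on $(\F_{Q^m})^r$. So, if $S'$ is the image of $S$, then
$$
S=\Bigl\{\bar a\in(\F_{Q^m})^r:\sum_ia_iw_i\in S'\Bigr\}.
$$
As $S'$ is defined by an instance of $\rho_1$, this gives the formula $\rho_r$.

It remains to see that each of the conditions (i)--(iv) fails for $K$. The assertion about quasi-minimal fields then follows from Fact~\ref{f:GK}(i).

For (i), let $\varphi(\bar y,u,v)$ say that $v$ is the unique element satisfying $\rho_2(u,v,\bar y)$. Choose distinct $a_0,a_1,\ldots\in\Falg$. For fixed $i$, the formulas $\varphi(\bar y,a_i,a_j)$ are pairwise inconsistent. For every $\eta\colon\omega\to\omega$ and every $k$, the set $\{(a_i,a_{\eta(i)}):i<k\}$ is defined by an instance of $\rho_2$. So $\{\varphi(\bar y,a_i,a_{\eta(i)}):i<\omega\}$ is consistent, and $\varphi$ has TP$_2$.

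Condition (ii) fails for each $r$ because of $\rho_r$. Condition (iii) fails because the instances of $\rho_1$ define arbitrarily large finite sets.

For (iv), we use Trakhtenbrot's theorem (see \cite[Section 2.1]{BGG}): in a suitable finite relational language, no recursive set of sentences contains all valid sentences and omits all sentences which fail in some finite structure. Consider all structures for this language whose universe is a non-empty set defined by an instance of $\rho_1$, and whose relations are the restrictions of instances of the appropriate formulas $\rho_r$. Up to isomorphism, they include all finite structures. So the set of sentences true in all of them is not recursive. But truth of a given sentence in all of them is effectively expressed by a sentence in the language of rings. Hence the theory of $K$ is undecidable. \hfill$\square$

\section{Further properties of regular fields}\label{s:more}

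In the proof of TP$_2$, the role of the characteristic is to provide automorphisms which fix all classes. As was observed for stable fields in \cite{CFTY}, such maps also exist in ultraproducts of fields of positive characteristic.

\begin{proposition}
Let $K$ be a regular field of characteristic zero which, as a pure field, is elementarily equivalent to an ultraproduct of perfect fields of positive characteristic. If $K$ has NTP$_2$, then it is algebraically closed.
\end{proposition}

\begin{proof}
We may assume that $K$ is a pure field. Suppose that it is not algebraically closed. Let $K'=\prod_{\mathcal U}K_i\equiv K$, where $K_i$ is perfect of characteristic $q_i$. By Lemma~\ref{l:galois}, there are a prime $\ell$ and a finite extension $L'=\prod_{\mathcal U}L_i$ of $K'$ in which not every element is an $\ell$-th power. Since $q_i\neq\ell$ for almost all $i$, the maps $z\mapsto z^{q_i^{\ell-1}}$ induce an automorphism $\sigma$ of $(L',K')$ fixing every class.

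The field $K'$ has no proper cyclic extension. So, for each prime $r$, almost all $K_i$ contain the field with $q_i^{(\ell-1)r}$ elements. Hence some $c_r\in K'$ has a $\sigma$-orbit of size $r$.

We may assume that $K$ comes from a monster model $(L,K,\sigma)\succ(L',K',\sigma)$. By Corollary~\ref{c:sep}, there is a function $f=f_{\bar b}$, definable in $(L,K)$, which is injective on the union of the above orbits. As in the proof of Proposition~\ref{p:finite}, $f_{\sigma^{-m}(\bar b)}(c)=f(\sigma^m(c))$ for all $m$ and $c$. For each prime $r$ and each $j<r$, consider the formula
$$
\mbox{``$f_{\bar y}$ is a function and }f_{\bar y}(c_r)=f(\sigma^j(c_r))\mbox{''}.
$$
These are instances of a single formula not involving $\sigma$. Those with the same $r$ are pairwise inconsistent. If one $j$ is chosen for each of finitely many primes $r$, then by the Chinese remainder theorem the chosen formulas are all satisfied by some $\sigma^{-m}(\bar b)$. By compactness, $K$ has TP$_2$.
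\end{proof}

A field $K$ is large if it is existentially closed in $K((z))$ in the language of rings \cite{P}. Koenigsmann proved that large minimal fields are algebraically closed (see \cite[Section 6.2]{BF}). This carries over to regular fields.

\begin{proposition}\label{p:large}
Every large regular field is algebraically closed.
\end{proposition}

\begin{proof}
Suppose that $L=K(\alpha)$ has degree $n>1$ over $K$. Let $h$ be the minimal polynomial of $\alpha$, and let $A$ be the set of its coefficients. The set
$$
U=\{u\in K:(\exists\beta\in L)\ (L=K(\beta)\wedge h(\beta)=u)\}
$$
is defined by an existential formula $\psi(u)$ over $A$. For $u\in U$, the polynomial $h-u$ is irreducible, so $U$ is disjoint from the generic set $h[K]$. Thus $U\subseteq\cl(A)$.

Let $g$ be generic over $A$. Since $h$ is separable, Hensel's lemma gives roots of $h-z$ and of $h-gz$ in $L[[z]]$ which are congruent to $\alpha$ modulo $z$. Each of them generates $L((z))$ over $K((z))$. Hence $K((z))\models\psi(z)\wedge\psi(gz)$. By largeness, there is $u\in K^*$ with $u,gu\in U$. Then $g\in\cl(A)$, a contradiction.
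\end{proof}

Next, we determine the orbit which was shown to be unbounded in \cite{GK}.

\begin{proposition}
Let $K$ be a regular field which is not generically stable. The stabilizer of $p^{(n)}$ in $\GL_n(K)$ is the group of lower triangular matrices. In particular, if $L$ is an extension of degree $n$, identified with $K^n$ by means of any basis, then the stabilizer of $p^{(n)}$ in $L^*$ is $K^*$.
\end{proposition}

\begin{proof}
Let $M\in\GL_n(K)$. Let $B$ contain the entries of $M$ and the set $A$ from Lemma~\ref{l:asym}. Take a Morley sequence $\bar c=(c_1,\dots,c_n)$ over $B$, and put $\bar d=M\bar c$. Let $j(i)$ be the position of the last non-zero entry in the $i$-th row of $M$. Then $d_i$ is generic over $B\cup\{c_j:j<j(i)\}$. So, if $M$ is lower triangular, $\bar d$ is a Morley sequence over $B$.

For arbitrary $M$, Lemma~\ref{l:asym}(i) gives $c_j\in\cl(Bd_i)$ for $j<j(i)$, and then also for $j=j(i)$. Hence $d_{i'}\in\cl(Bd_i)$ whenever $j(i')\leq j(i)$. If $\bar d$ is a Morley sequence over $B$, this forces $j(1)<\dots<j(n)$, so $M$ is lower triangular.

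Finally, if multiplication by $\alpha\in L^*$ has a triangular matrix, then it has an eigenvalue in $K$, so $\alpha\in K^*$.
\end{proof}

By Lemma~\ref{l:galois}, Theorem~\ref{thm:all} and Proposition~\ref{p:large}, a counter-example to Conjecture~\ref{conj} would have no proper solvable Galois extension, and would be neither bounded nor large. Corollary~\ref{c:sep} applies to it in any characteristic. However, we have no substitute for the Frobenius map in a general field of characteristic zero, which leaves the following part of the question from \cite{GK}.

\begin{question}
Is every regular field of characteristic zero with NIP algebraically closed?
\end{question}

\end{document}
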